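\documentclass[11pt,letterpaper]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Fq}{\mathbb{F}_q}

\title{Tight Bounds for Monotone Submodular Cost Allocation\\ with Any Number of Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study minimum submodular cost allocation with $k$ monotone cost functions on $n$ elements.
The known upper bounds on the approximation ratio and on the integrality gap of the natural LP-relaxation are $k/2$, due to Mizutani, and $1+\ln n$.
We determine both quantities for all $k$ at once.
The integrality gap is $(1+o(1))\rho(k,n)$ as $n\to\infty$, uniformly in $k$, where
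\[
\rho(k,n)=\frac k2(1-t)^2\quad\text{and $t\in(0,1]$ solves}\quad te^{1-t}=n^{-1/k}.
\]
For $k=2\ln n$, this is less than half of both earlier bounds.
A deterministic polynomial-time algorithm attains this ratio.
No algorithm improves on it by a constant factor, unconditionally in the oracle model, and unless $\mathrm{NP}=\mathrm{RP}$ for functions given by circuits.
We also show that the integrality gap is $k/2-\Theta(kn^{-1/(k-1)})$ for all $k\ge3$ and all $n$, with absolute constants.
As an application, we find the asymptotically largest ratio between the cover number and the fractional cover number of a $k$-partite hypergraph with a given maximum degree.
\end{abstract}

\section{Introduction}
\label{sec:intro}
Let $N$ be a set of $n$ elements, let $k\ge2$ be an integer, and write $[k]:=\{1,\ldots,k\}$.
A function $f:2^N\to\mathbb{R}$ is \textit{submodular} if $f(S\cup T)+f(S\cap T)\le f(S)+f(T)$ for all $S,T\subseteq N$.
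It is \textit{monotone} if $f(S)\le f(T)$ whenever $S\subseteq T$.
In the \textit{Minimum Submodular Cost Allocation} (\textsc{MSCA}) problem \cite{CE}, each agent $i\in[k]$ has a nonnegative submodular cost function $f_i$, accessed through an evaluation oracle, and we want to solve
\[
\min\left\{\sum_{i=1}^k f_i(S_i)\ \middle|\ S_1,\ldots,S_k\text{ are disjoint and their union is }N\right\}.
\]
We treat \textsc{Monotone-MSCA}, in which every $f_i$ is monotone and $f_i(\emptyset)=0$.
Svitkina and Tardos \cite{ST} introduced this case as a facility location problem.
Our aim is to find its approximability as a joint function of $k$ and $n$.

\paragraph*{LP-relaxation.}
Write $\chi_S$ for the characteristic vector of $S$.
For a demand vector $w\in\mathbb{Z}^N_{\ge0}$, consider
\begin{align*}
(\mathrm{LP}_w)\qquad\text{minimize}&\quad\sum_{i\in[k],\,S\subseteq N}y_i(S)f_i(S)\\
\text{subject to}&\quad\sum_{i\in[k],\,S\subseteq N}y_i(S)\chi_S=w,\qquad y_1,\ldots,y_k\ge0 .
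\end{align*}
The relaxation (LP) of \textsc{Monotone-MSCA} is the case $w=\mathbf{1}$.
An integer solution to (LP) gives a partition of no larger cost, by merging the sets of each agent.
Let $\Gamma(k,n)$ be the supremum of the integrality gap of (LP) over the instances with $k$ agents and $n$ elements.
It is nondecreasing in both arguments, since we may duplicate an agent or add an element of zero cost.

Svitkina and Tardos \cite{ST} gave a $(1+\ln n)$-approximation, and Chekuri and Ene \cite{CE} bounded $\Gamma(k,n)$ by the same quantity.
When $k$ is unrestricted, set cover \cite{Feige} shows that this ratio is asymptotically optimal.
Santiago and Shepherd \cite{SaSh} proved $\Gamma(k,n)\le k$.
Mizutani \cite{Miz} improved this to $\Gamma(k,n)\le k/2$, with a polynomial-time algorithm.
He also showed that for fixed $k$ and $n\to\infty$ the gap tends to $k/2$, and that the ratio $k/2$ is then optimal under the Unique Games Conjecture.
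(A proof of that conjecture was recently announced \cite{UGT}; we do not use it.)
Thus the bound $\min\{k/2,1+\ln n\}$ is tight at the two ends of the range of $k$.
To our knowledge, the behavior in between was open.

\paragraph*{Our results and techniques.}
For real $n\ge1$, define
\begin{equation}
\label{eq:rho}
\rho(k,n):=\frac k2(1-t)^2,\qquad\text{where $t\in(0,1]$ is the solution of }\ te^{1-t}=n^{-1/k}.
\end{equation}
We always have $\rho(k,n)\le\min\{k/2,\ln n\}$.
Moreover, $\rho(k,n)\sim k/2$ if $k=o(\ln n)$, and $\rho(k,n)\sim\ln n$ if $k/\ln n\to\infty$.
For $k=\Theta(\ln n)$, it is smaller than both by a constant factor.
For example, at $k=2\ln n$ both earlier bounds are about $\ln n$, whereas $\rho(k,n)\approx0.488\ln n$.

\begin{theorem}
\label{thm:gap_upper}
For all $k\ge2$ and $n\ge1$, we have $\Gamma(k,n)\le\rho(k,n)+2$.
If $k\ge3$, then also
\[
\Gamma(k,n)\le\frac k2-\frac{k}{144}\,n^{-1/(k-1)}.
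\]
\end{theorem}

\begin{theorem}
\label{thm:approx}
\textsc{Monotone-MSCA} has a deterministic $(\rho(k,n)+2)$-approximation algorithm that runs in polynomial time, with $k$ part of the input.
For fixed $k\ge3$, the second ratio in Theorem~\ref{thm:gap_upper} is also achieved in deterministic polynomial time.
\end{theorem}

The next two theorems give matching lower bounds.
In both, $C$ is an absolute constant.

\begin{theorem}
\label{thm:gap_lower}
For all $k\ge2$ and $n\ge C$, we have
\[
\Gamma(k,n)\ge\Big(1-C\,\frac{\ln\ln n}{\ln n}\Big)\rho(k,n).
\]
Moreover, $\Gamma(k,n)\ge k/2-kn^{-1/(k-1)}$ for all $k\ge2$ and $n\ge1$.
\end{theorem}

\begin{theorem}
\label{thm:hard}
\begin{enumerate}
\item[(i)] Let $k\ge2$, $n\ge C$ and $r\ge\ln n$ be integers.
Suppose that a randomized algorithm makes at most $2^r$ oracle calls and, on every instance with $k$ agents and $n$ elements, returns an $\alpha$-approximate solution with probability at least $1/2$.
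Then $\alpha\ge(1-C\ln r/\ln n)\rho(k,n)$.
\item[(ii)] Let $\epsilon>0$, and let $k=k(n)\ge2$ be computable in time $n^{O(1)}$ and bounded by $n^{O(1)}$.
Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm achieves the ratio $(1-\epsilon)\rho(k,n)$ on the instances with $k(n)$ agents, even if the functions are given by Boolean circuits.
\end{enumerate}
\end{theorem}

\begin{corollary}
\label{cor:main}
Uniformly in $k\ge2$, both $\Gamma(k,n)$ and the best ratio achievable with $n^{\ln n}$ oracle calls are
\[
\Big(1+O\Big(\frac{\ln\ln n}{\ln n}\Big)\Big)\rho(k,n).
\]
This ratio is attained in deterministic polynomial time.
Moreover, $k/2-\Gamma(k,n)=\Theta(kn^{-1/(k-1)})$ uniformly in $k\ge3$ and $n\ge1$.
\end{corollary}

Only lower-order terms remain undetermined: an additive $O(\ln\ln n)$ in the first estimate, and the constant between $1/144$ and $1$ in the second.

As in \cite{CE,Miz}, we round by choosing a threshold for each agent and giving it the elements whose fractional value reaches that threshold.
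The rounding in \cite{Miz}, which goes back to Lov\'asz \cite{Lov1}, correlates the thresholds so that no element is ever missed.
We allow an element to be missed with probability about $1/n$, and repair the solution afterwards.
The thresholds form a Latin hypercube sample \cite{MBC}: they occupy $k$ equal intervals in a uniformly random order.
The probability of a miss is then the probability that a random permutation avoids a Ferrers board, and maximizing it over all boards of a given size produces $\rho$.
For the second bound in Theorem~\ref{thm:gap_upper}, we use thresholds with a constant sum and a bounded density, together with a cheaper repair step.

For Theorem~\ref{thm:gap_lower}, we sparsify the hypergraph of Aharoni, Holzman and Krivelevich \cite{AHK} at random.
The sampling probabilities come from a counting inequality (Lemma~\ref{lem:weights}) whose exponent matches that of the Ferrers board estimate.
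For Theorem~\ref{thm:hard}, we hide a cheap solution inside a blow-up of this hypergraph.
Here we combine truncated cardinality functions in the style of Svitkina and Fleischer \cite{SF} with the list-decoding method of Dobzinski and Vondr\'ak \cite{DV}.

\paragraph*{Related work.}
\textsc{Monotone-MSCA} contains vertex cover in $k$-partite hypergraphs \cite{Miz}.
Lov\'asz proved that the ratio $\tau/\tau^*$ of the cover number to the fractional cover number is at most $k/2$ for such hypergraphs \cite{Lov1}, and at most $1+\ln\Delta$ for all hypergraphs of maximum degree $\Delta$ \cite{Lov2}.
Aharoni et al.\ \cite{AHK} showed that the first inequality is strict for $k\ge3$ but cannot be improved in terms of $k$ alone.
Guruswami et al.\ \cite{GSS} proved the corresponding Unique Games hardness.
The second inequality is tight up to $O(\ln\ln\Delta)$ by a random construction \cite{MK}; see \cite{BH} for recent work on $\Delta=3$.

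Without the partite structure, bounds that combine the edge size $k$ with the degree or the number of edges appear in \cite{PSW,Kri,Okun,SS}.
The closest to our work is the ratio $(k-1)(1-\Delta^{-1/(k-1)})+1$ of Saket and Sviridenko \cite{SS}, and our scheme of rounding followed by repair is the one used there.
Their rounding is independent.
Its ratio tends to $k$ as $\Delta\to\infty$, and it is about $0.787\ln\Delta$ at $k=2\ln\Delta$.

Goel et al.\ \cite{GKTW} gave an oracle lower bound of $\Omega(\log n)$ when the number of agents is unrestricted.
Turning a gap instance into an oracle lower bound by replicating elements is the idea of the symmetry gap method \cite{Von,EVW}.
Elmachtoub, Natura and Neuwohner \cite{ENN} recently gave a version of that method with polynomially many copies, and used it to settle metric facility location with a common submodular cost function.
Section~\ref{subsec:hard} is a direct construction of the same kind.

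\paragraph*{Organization.}
Section~\ref{sec:approx} proves Theorems~\ref{thm:gap_upper} and~\ref{thm:approx}.
Section~\ref{sec:app} gives applications to hypergraph covers and polymatroid intersection, and then proves Theorems~\ref{thm:gap_lower} and~\ref{thm:hard} and Corollary~\ref{cor:main}.

\section{Approximation algorithm}
\label{sec:approx}
We work with $(\mathrm{LP}_w)$ and denote its optimal value by $z^*$.
An optimal solution in which the support of each $y_i$ is a chain can be computed in polynomial time \cite{CE,Miz}.
Given such a solution, put $x_i:=\sum_Sy_i(S)\chi_S$ and $C_i(\theta):=\{e\in N\mid x_i(e)\ge\theta\}$ for $\theta>0$.
Then
\[
\sum_{i=1}^kx_i=w\qquad\text{and}\qquad z^*=\sum_{i=1}^kz_i,\quad\text{where }z_i:=\int_0^\infty f_i(C_i(\theta))\,d\theta .
\]
Let $c(e):=\min_if_i(\{e\})$.
The sets containing $e$ have total weight $w(e)$, and each costs at least $c(e)$ by monotonicity.
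Hence
\begin{equation}
\label{eq:single}
w(e)c(e)\le z^*\qquad\text{for every }e\in N.
\end{equation}
By (\ref{eq:single}), the next theorem always applies with $\Delta=n$.
It therefore contains the first parts of Theorems~\ref{thm:gap_upper} and~\ref{thm:approx}.

\begin{theorem}
\label{thm:general}
Let $\Delta\ge1$ satisfy $\sum_{e\in N}w(e)c(e)\le\Delta z^*$.
Then an integer solution to $(\mathrm{LP}_w)$ of cost at most $(\rho(k,\Delta)+2)z^*$ can be found in deterministic polynomial time.
\end{theorem}

We first record some properties of $\rho$.
Define
\[
\varphi(t):=t-1-\ln t\quad(t>0),\qquad\eta(t):=\frac{1-t^2}{2}+t\ln t\quad(0\le t\le1),
\]
with $\eta(0)=1/2$.
Since $\eta'=-\varphi\le0$ and $\eta(1)=0$, we have $\eta\ge0$.
The equation for $t$ in (\ref{eq:rho}) is equivalent to $k\varphi(t)=\ln n$.

\begin{lemma}
\label{lem:rho}
Let $n\ge1$.
\begin{enumerate}
\item[(i)] We have $\rho(k,n)=\min_{0\le s\le1}\{s\ln n+k\eta(s)\}$, and the minimum is attained at the $t$ in (\ref{eq:rho}).
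\item[(ii)] The function $\rho$ is nondecreasing in both arguments and at most $\min\{k/2,\ln n\}$.
Also, $\rho(k,n^\gamma)\ge\gamma\rho(k,n)$ for $0\le\gamma\le1$.
\item[(iii)] We have $\rho(k,n)\ge\frac k2(1-n^{-1/k})^2$ and $\rho(k,n)\ge\big(1-\sqrt{2(\ln n)/k}\,\big)\ln n$.
\end{enumerate}
\end{lemma}
\begin{proof}
The function in (i) has derivative $\ln n-k\varphi(s)$, which is increasing on $(0,1]$ and vanishes at $t$.
Its value there is $k(t\varphi(t)+\eta(t))=k(1-t)^2/2$.
Part (ii) follows from (i) and $\eta\ge0$, taking $s=0$ and $s=1$ for the upper bound.
The first inequality in (iii) holds because $t\le te^{1-t}=n^{-1/k}$.
The second holds because $\rho(k,n)\ge t\ln n$ by (i), and $(1-t)^2=2\rho(k,n)/k\le2(\ln n)/k$.
\end{proof}

\subsection{Rounding by a random permutation}
The following estimate is the core of the algorithm.

\begin{lemma}
\label{lem:perm}
Let $\pi$ be a uniformly random permutation of $[k]$.
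Let $h_1,\ldots,h_k$ be nonnegative integers with sum $h$, and let $0<t\le1$.
Then
\[
\Pr[\pi(i)>h_i\text{ for all }i]\le t\exp\Big(\frac{k\eta(t)+1-t-h/k}{t}\Big).
\]
\end{lemma}
\begin{proof}
We may assume $h_1\le\cdots\le h_k$.
Reveal $\pi(k),\pi(k-1),\ldots,\pi(1)$ in this order.
Suppose that $\pi(j)>h_j$ for all $j>i$.
Then the $k-i$ values already used all exceed $h_i$, so $\max\{i-h_i,0\}$ of the $i$ unused values exceed $h_i$.
The probability in question is therefore
\begin{equation}
\label{eq:product}
\prod_{i=1}^k\max\{1-h_i/i,\,0\},
\end{equation}
and we may assume $h_i<i$ for all $i$.

Put $\lambda:=tk$.
Let $\psi(u):=0$ for $u\le\lambda$ and $\psi(u):=\varphi(u/\lambda)$ for $u\ge\lambda$.
We claim that
\[
\ln(1-h_i/i)\le\psi(i)-h_i/\lambda .
\]
For $i\le\lambda$, this follows from $\ln(1-h_i/i)\le-h_i/i$.
For $i>\lambda$, it is a rearrangement of $\ln\frac{i-h_i}{\lambda}\le\frac{i-h_i}{\lambda}-1$.
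Since $\psi$ is nondecreasing,
\[
\sum_{i=1}^k\psi(i)\le\psi(k)+\lambda\int_1^{1/t}\varphi(u)\,du=\frac1t-1+\ln t+\frac{k\eta(t)}{t}.
\]
Summing the claim over $i$ and exponentiating proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $t\in(0,1]$ satisfy $k\varphi(t)=\ln\Delta$, and put
\[
\rho:=\rho(k,\Delta)=t\ln\Delta+k\eta(t),\qquad m:=\lfloor k(\rho+2-t)\rfloor\ge k.
\]
Choose a uniformly random permutation $\pi$ of $[k]$ and, independently, a uniformly random $U\in[0,1)$.
Agent $i$ buys the nonempty sets among
\[
C_i\Big(\frac{\pi(i)-U+jk}{m}\Big),\qquad j=0,1,2,\ldots,
\]
counted with multiplicity.
If an element $e$ is covered fewer than $w(e)$ times, we \textit{repair} it by buying the missing number of copies of $\{e\}$, at cost $c(e)$ each.
Finally, we delete surplus occurrences of elements.
This gives an integer solution to $(\mathrm{LP}_w)$, and by monotonicity it does not increase the cost.

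Since $\pi(i)-U$ is uniform on $(0,k]$, the expected cost of the sets bought before the repair is
\[
\sum_{i=1}^k\frac1k\int_0^\infty f_i(C_i(u/m))\,du=\frac mk\,z^*\le(\rho+2-t)z^* .
\]

To bound the repair cost, fix $U$ and $e$.
Write $\lfloor mx_i(e)+U\rfloor=a_ik+h_i$ with integers $a_i\ge0$ and $0\le h_i<k$.
The set of agent $i$ with index $j$ contains $e$ if and only if $\pi(i)+jk\le a_ik+h_i$.
So agent $i$ covers $e$ exactly $a_i+1$ times if $\pi(i)\le h_i$, and $a_i$ times otherwise.
Let $s:=w(e)-\sum_ia_i$.
No repair is needed if $s\le0$, so assume $s\ge1$.
Since $m\ge k$,
\[
\sum_{i=1}^kh_i>mw(e)-k-k\sum_{i=1}^ka_i\ge ms-k .
\]

Scan the agents in order and collect them into groups, closing a group as soon as the sum of its $h_i$ exceeds $m-k$.
A closed group has sum less than $m$.
Hence, as long as fewer than $s$ groups are closed, the remaining agents have sum greater than $m-k$, and another group can be closed.
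We obtain $s$ disjoint groups, each with sum at least $m-k+1>k(\rho+1-t)$.

Call a group \textit{missed} if $\pi(i)>h_i$ for all of its members.
Each group that is not missed covers $e$ one more time, so the number of copies of $\{e\}$ that we buy is at most the number of missed groups.
Apply Lemma~\ref{lem:perm} with $h_i$ replaced by $0$ outside a given group.
That group is missed with probability at most
\[
t\exp\Big(\frac{k\eta(t)-\rho}{t}\Big)=\frac t\Delta .
\]
As $s\le w(e)$, the expected repair cost is at most $\frac t\Delta\sum_ew(e)c(e)\le tz^*$.
The expected total cost is thus at most $(\rho+2)z^*$.

It remains to derandomize.
We try every integer $m$ between $k$ and $k^2/2+2k$.
The procedure depends on $U$ only through the $kn$ integers $\lfloor mx_i(e)+U\rfloor$, so it suffices to try $kn+1$ values of $U$.
For fixed $m$ and $U$, let $\Phi(\pi)$ be the cost before the repair plus $\sum_ec(e)\cdot(\text{number of missed groups of }e)$.
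This is an upper bound on the final cost.
We showed that $\Ex_\pi\Phi\le(\rho+2)z^*$ for some $m$ and $U$.

We now fix $\pi(1),\pi(2),\ldots$ by the method of conditional expectations.
Each agent buys at most $n$ distinct sets, whose multiplicities are computed directly from $\pi(i)$.
Each element has at most $k$ groups.
The conditional probability that a group is missed is a product as in (\ref{eq:product}), obtained by revealing the remaining values of $\pi$ in nonincreasing order of $h_i$.
Thus the conditional expectations of $\Phi$ can be computed in polynomial time.
The final deletion is also polynomial, since for each element it splits at most one class of identical sets into two.
\end{proof}

\subsection{Rounding below $k/2$}
When $n$ is very large compared with $k$, the bound $\rho(k,n)+2$ exceeds $k/2$.
We now give a rounding that beats $k/2$ for all $k\ge3$ and all $n$.
Its thresholds are built by chaining copies of the hexagonal distribution known from the Colonel Blotto game \cite{GW}.

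\begin{lemma}
\label{lem:hex}
For $k\ge3$, there are random variables $v_1,\ldots,v_k$, each uniform on $[0,2]$, with $\sum_iv_i=k$, such that $(v_1,\ldots,v_{k-1})$ and every pair $(v_i,v_j)$ with $i\ne j$ have densities bounded by $1/2$.
\end{lemma}
\begin{proof}
Let $p(a,b):=\max\{|a|,|b|,|a-b|\}$ if this maximum is at most $1$, and $p(a,b):=0$ otherwise.
For $0\le a\le1$, we have
\[
\int p(a,b)\,db=\int_{a-1}^0(a-b)\,db+\int_0^aa\,db+\int_a^1b\,db=1 .
\]
By symmetry, the integral is also $1$ for $-1\le a\le0$.
Let $Z_1,\ldots,Z_{k-1}$ be the Markov chain with $Z_1$ uniform on $[-1,1]$ and transition density $p$.
Put $Z_0:=Z_k:=0$ and $v_j:=1+Z_j-Z_{j-1}$.
Then $\sum_jv_j=k$.

Since $p(a,b)=p(b,a)$, each of $Z_1,\ldots,Z_{k-1}$ is uniform on $[-1,1]$.
Since $p(a,b)=p(a,a-b)$, so is $Z_{j-1}-Z_j$ for $2\le j\le k-1$.
Hence every $v_j$ is uniform on $[0,2]$.

As $p\le1$, the vectors $(Z_1,\ldots,Z_{k-1})$ and $(Z_{k-2},Z_{k-1})$ have densities at most $1/2$.
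The same holds for their volume-preserving affine images $(v_1,\ldots,v_{k-1})$ and $(v_{k-1},v_k)$.
For any other pair $i<j$, condition on $Z_1,\ldots,Z_{\min\{j,k-1\}-1}$.
These variables determine $v_i$, and $v_j$ has conditional density at most $1$.
So $(v_i,v_j)$ has density at most $1/2$.
\end{proof}

\begin{proof}[Proof of the second parts of Theorems~\ref{thm:gap_upper} and~\ref{thm:approx}]
Let $w=\mathbf1$ and $d:=\frac k{36}n^{-1/(k-1)}$.
Take $v_1,\ldots,v_k$ from Lemma~\ref{lem:hex}, and give agent $i$ the set $C_i(v_i/(k-d))$.
The function $G_i(u):=f_i(C_i(u/(k-d)))$ is nonincreasing and has integral $(k-d)z_i$ over $(0,\infty)$.
So the expected cost is at most $\frac{k-d}2z^*$.
We show that the uncovered elements can be repaired at expected cost at most $dz^*/4$.
This gives the required ratio $k/2-d/4$.

If $e$ is uncovered, then the numbers $v_i-(k-d)x_i(e)$ are positive and sum to $d$.
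This confines $(v_1,\ldots,v_{k-1})$ to a simplex of volume $d^{k-1}/(k-1)!$.
Hence the expected number of uncovered elements is at most
\begin{equation}
\label{eq:uncovered}
\frac{nd^{k-1}}{2(k-1)!}=\frac{k^k}{2\cdot36^{k-1}k!}\le\frac1{64k^2}.
\end{equation}
The last inequality states that $32k^{k+2}/k!\le36^{k-1}$.
This is an equality for $k=3$, and passing from $k$ to $k+1$ multiplies the left side by $(1+1/k)^{k+2}<36$.

If $d\ge1/4$, we repair with singletons.
By (\ref{eq:single}) and (\ref{eq:uncovered}), the expected cost is at most $z^*/(64k^2)\le dz^*/4$.

Now let $d<1/4$.
If $v_i\ge1/2$, we may replace $v_i$ by $v_i-d$.
The thresholds then sum to $1$, so every element is covered.
The extra cost is $R_i:=G_i(v_i-d)-G_i(v_i)$.
Put $R_i:=0$ when $v_i<1/2$.
At least two indices satisfy $v_i\ge1/2$, since otherwise $\sum_iv_i<2+(k-1)/2\le k$.
Therefore the cheapest of these repairs has a cost $R$ with $R^2\le\sum_{i<j}R_iR_j$.
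The density of $(v_i,v_j)$ is at most twice the product of its marginal densities, so $\Ex[R_iR_j]\le2\,\Ex R_i\,\Ex R_j$.
It follows that $\Ex R^2\le(\sum_i\Ex R_i)^2$.
Moreover,
\[
\Ex R_i=\frac12\int_{1/2}^2\big(G_i(u-d)-G_i(u)\big)\,du\le\frac12\int_{1/2-d}^{1/2}G_i(u)\,du\le\frac d2\,G_i(1/4)\le2dkz_i .
\]
We repair only if some element is uncovered, which by (\ref{eq:uncovered}) has probability at most $1/(64k^2)$.
By the Cauchy--Schwarz inequality, the expected repair cost is at most $\frac1{8k}\cdot2dkz^*=dz^*/4$.

In both cases, the cover consists of at most one level set $C_i(\theta)$ per agent, together with cheapest singletons for the remaining elements.
For fixed $k$, we find the best such cover by trying the at most $(n+1)^k$ tuples of level sets.
Deleting surplus elements and merging the sets of each agent gives the partition.
\end{proof}

\section{Applications and hardness}
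\label{sec:app}
We first apply Theorem~\ref{thm:general} to the two problems treated in \cite{Miz}.
We then construct hypergraphs with a large integrality gap, and finally turn them into hard instances.

\subsection{Hypergraph covers and polymatroid intersection}
A hypergraph $H=(V,E)$ with nonempty edges is \textit{$k$-partite} if $V$ is partitioned into parts $V_1,\ldots,V_k$, each meeting every edge in at most one vertex.
Given vertex weights $c_v\ge0$ and demands $w\in\mathbb{Z}^E_{\ge0}$, the \textit{weighted multicover problem} asks for $y\in\mathbb{Z}^V_{\ge0}$ that minimizes $\sum_vc_vy(v)$ subject to $\sum_{v\in e}y(v)\ge w(e)$ for all $e\in E$.
For unit weights and demands, its integer and fractional optima are $\tau(H)$ and $\tau^*(H)$.

We use the following reduction from \cite[Section~3]{Miz}.
Take $N:=E$.
Let $f_i(S)$ be the total weight of the vertices of $V_i$ that lie in edges of $S$, except that $f_i(S):=1+\sum_vc_v$ if some edge of $S$ misses $V_i$.
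These functions are monotone submodular.
The program $(\mathrm{LP}_w)$ has the same fractional and integer optima as the multicover problem, and its integer solutions convert efficiently into multicovers of no larger cost.

\begin{theorem}
\label{thm:vc}
In a $k$-partite hypergraph of maximum degree at most $\Delta$ with given parts, a multicover of weight at most $\rho(k,\Delta)+2$ times the fractional optimum can be found in polynomial time.
Moreover, uniformly in $k\ge2$, the supremum of $\tau(H)/\tau^*(H)$ over such hypergraphs is $(1+O(\ln\ln\Delta/\ln\Delta))\rho(k,\Delta)$.
\end{theorem}
\begin{proof}
In the reduction, $c(e)=\min_{v\in e}c_v$.
If $y$ is an optimal fractional multicover, then
\[
\sum_ew(e)c(e)\le\sum_e\sum_{v\in e}c_vy(v)\le\Delta z^*,
\]
so Theorem~\ref{thm:general} applies.
For the second statement, the upper bound follows from the first statement, Lov\'asz's bound $k/2$, and (\ref{eq:min}) below.
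The lower bound follows from the proof of Theorem~\ref{thm:gap_lower} with $n=\Delta$, which gives a hypergraph with at most $\Delta$ edges.
\end{proof}

The dual of the weighted $k$-polymatroid intersection LP is $(\mathrm{LP}_w)$ with ``$\ge w$'' in place of ``$=w$''.
By monotonicity, this change does not affect the optimal value, and negative entries of $w$ may be replaced by $0$ \cite[Section~3.1]{Miz}.
So Theorem~\ref{thm:general} also bounds the integrality gap of this dual by $\rho(k,n)+2$.

\subsection{Lower bounds on the integrality gap}
For $x\in\mathbb{Z}^k_{\ge0}$, let $|x|:=\sum_ix_i$, and let $j(x)$ be the number of nonzero coordinates of $x$.
Given an integer $D\ge1$, define for $x\ne0$
\[
\omega(x):=(D+k)\int_0^1u^{j(x)-1}(1-u)^D\,du=(D+k)\,\frac{(j(x)-1)!\,D!}{(D+j(x))!}.
\]

\begin{lemma}
\label{lem:weights}
Let $m\ge1$, and let $h\in\mathbb{Z}^k_{\ge0}$ satisfy $|h|=m+D$.
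Then $\sum_{0\le x\le h,\,|x|=m}\omega(x)\ge1$.
\end{lemma}
\begin{proof}
For $0<u<1$, let $X_1,\ldots,X_k$ be independent with $\Pr[X_i=g]=u(1-u)^g$ for $g=0,1,\ldots$.
Put $Y_i:=\min\{X_i,h_i\}$ and $Y:=(Y_1,\ldots,Y_k)$.
For $0\le x\le h$, we have
\begin{equation}
\label{eq:law}
\Pr[Y=h-x]=u^{j(x)}(1-u)^{|h|-|x|}.
\end{equation}
Thus $F(u):=\Pr[\,|Y|\le D\,]$ is a polynomial with $F(0)=0$ and $F(1)=1$.
For an integer $g$ with $0\le g<h_i$,
\[
\frac{d}{du}\Pr[Y_i\le g]=(g+1)(1-u)^g=\frac{g+1}u\Pr[Y_i=g].
\]
For all other integers $g$, this derivative is $0$.
Apply the product rule to $F$, and in the $i$-th term condition on the coordinates other than $Y_i$.
This gives
\[
F'(u)=\frac1u\,\Ex\Big[\mathbf1_{\{|Y|=D\}}\sum_{i:\,Y_i<h_i}(Y_i+1)\Big]\le\frac{D+k}u\Pr[\,|Y|=D\,].
\]
By (\ref{eq:law}), $\Pr[\,|Y|=D\,]=\sum_{0\le x\le h,\,|x|=m}u^{j(x)}(1-u)^D$.
Integrating over $u$ proves the lemma.
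\end{proof}

\begin{lemma}
\label{lem:hypergraph}
Let $k\ge2$ and $b\ge6$ be integers, and let $\nu>1$ satisfy $\rho(k,\nu)\ge1/2$.
In randomized time polynomial in $k$, $b$ and $\nu$, one can construct a $k$-partite hypergraph $H=(V,E)$ with $b$ vertices in each part and at most $7(kb)^3\nu$ edges, together with a fractional vertex cover $y$.
With probability at least $0.9$,
\begin{equation}
\label{eq:good}
\tau(H)\ge(1-5/b)\,\rho(k,\nu)\,y(V).
\end{equation}
\end{lemma}
\begin{proof}
Let $t\in(0,1)$ satisfy $k\varphi(t)=\ln\nu$.
Choose an integer $D$ with $tkb\le D\le tkb+2$, and put $L:=kb-D$ and $m:=\lceil L/2\rceil$.
Since $(1-t)k\ge2\rho(k,\nu)\ge1$, we have
\begin{equation}
\label{eq:L}
L\ge(1-t)kb-2\ge(1-2/b)(1-t)kb>0 .
\end{equation}

Let $V_i:=\{i\}\times[b]$, and call $l$ the \textit{level} of the vertex $(i,l)$.
Put $y(i,l):=l/m$.
A vector $x\in\{0,\ldots,b\}^k$ with $|x|\ge m$ defines the edge $\{(i,x_i)\mid x_i\ge1\}$.
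The vector $y$ covers all such edges fractionally, and
\[
y(V)=\frac{kb(b+1)}{2m}\le\frac{kb(b+1)}L .
\]

Let $\Omega$ be the sum of $\omega(x)$ over all nonzero $x\in\{0,\ldots,b\}^k$.
We have $(1+bu)^k-1\le kbu(1+bu)^k$ and $(1-u)^D\le e^{-tkbu}$.
Also, $\ln(1+s)-ts\le\varphi(t)$ for all $s\ge0$.
Hence
\[
\Omega=(D+k)\int_0^1\frac{(1+bu)^k-1}u(1-u)^D\,du\le(D+k)\,kb\,e^{k\varphi(t)}\le2(kb)^2\nu .
\]
Draw $\lceil3kb\Omega\rceil\le7(kb)^3\nu$ independent vectors, each equal to $x$ with probability $\omega(x)/\Omega$.
This can be done efficiently, since $\omega(x)$ depends only on $j(x)$.
Let $E$ consist of the edges defined by the drawn vectors with $|x|\ge m$.

Fix $A\subseteq V$ with $|A|=m+D$, and let $h_i:=|A\cap V_i|$.
Given $0\le x\le h$ with $|x|=m$, replace each nonzero $x_i$ by the level of the $x_i$-th lowest vertex of $A\cap V_i$.
This map is injective, preserves $j(x)$, and does not decrease $|x|$.
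Its images define edges contained in $A$.
By Lemma~\ref{lem:weights}, each draw therefore produces an edge inside $A$ with probability at least $1/\Omega$.
So, except with probability $2^{kb}e^{-3kb}<0.1$, every such $A$ contains an edge.
In that case $\tau(H)\ge kb-(m+D)+1\ge L/2$, and (\ref{eq:L}) gives
\[
\frac{\tau(H)}{y(V)}\ge\frac{L^2}{2kb(b+1)}\ge\Big(1-\frac2b\Big)^2\frac b{b+1}\cdot\frac{k(1-t)^2}2\ge\Big(1-\frac5b\Big)\rho(k,\nu).\qedhere
\]
\end{proof}

For given $k$ and large $n$, we will apply Lemma~\ref{lem:hypergraph} with $\kappa$ parts, where
\begin{equation}
\label{eq:param}
\kappa:=\min\{k,\lceil\ln^3n\rceil\},\qquad b:=\lceil\ln n\rceil,\qquad\sqrt n\le\nu\le n .
\end{equation}
We regard the result as a $k$-partite hypergraph by adding empty parts.
The hypothesis of the lemma holds, because $\rho(\kappa,\nu)\ge\rho(2,\sqrt n)\ge1/2$ for large $n$.
If $\kappa<k$, then Lemma~\ref{lem:rho}(iii) gives $\rho(\kappa,n)\ge(1-\sqrt2/\ln n)\ln n$.
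So in all cases Lemma~\ref{lem:rho}(ii) yields
\begin{equation}
\label{eq:loss}
\rho(\kappa,\nu)\ge\frac{\ln\nu}{\ln n}\,\rho(\kappa,n)\ge\frac{\ln\nu}{\ln n}\Big(1-\frac{\sqrt2}{\ln n}\Big)\rho(k,n).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:gap_lower}]
Use (\ref{eq:param}) with $\nu:=n/\ln^{13}n$.
For large $n$, Lemma~\ref{lem:hypergraph} gives a hypergraph with at most $n$ edges.
By (\ref{eq:good}) and (\ref{eq:loss}), it satisfies
\[
\frac{\tau(H)}{\tau^*(H)}\ge\Big(1-O\Big(\frac{\ln\ln n}{\ln n}\Big)\Big)\rho(k,n).
\]
The reduction stated before Theorem~\ref{thm:vc} now proves the first bound.

For the second bound, we use a compressed form of the example in \cite{AHK}.
Let $b:=\lfloor n^{1/(k-1)}\rfloor-1$.
We may assume $b\ge1$, since otherwise the claimed bound is negative.
Put $m:=\lceil kb/2\rceil$ and
\[
N:=\{x\in\{0,\ldots,b\}^k\mid|x|=m\},
\]
so that $|N|\le(b+1)^{k-1}\le n$.
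Let $g(0):=kb+1$, and let $g(l):=b+1-l$ for $l\in[b]$.
The functions $f_i(S):=\max_{x\in S}g(x_i)$, with $f_i(\emptyset):=0$, are monotone submodular.
For all $i\in[k]$ and $l\in[b]$, give agent $i$ the set $\{x\in N\mid x_i\ge l\}$ with weight $1/m$.
This is feasible for (LP) and costs at most $kb(b+1)/(2m)$.

Suppose that a partition costs at most $kb-m$.
Then no $x\in S_i$ has $x_i=0$.
So $h_i:=b-f_i(S_i)$ is nonnegative, and every $x\in S_i$ satisfies $x_i>h_i$.
Since $|h|\ge m$, some $x\in N$ satisfies $x\le h$.
This $x$ belongs to no $S_i$, a contradiction.
Therefore
\[
\Gamma(k,n)\ge\frac{2m(kb-m+1)}{kb(b+1)}\ge\frac k2\cdot\frac b{b+1}\ge\frac k2-kn^{-1/(k-1)},
\]
where the last step uses $b+1\ge n^{1/(k-1)}/2$.
\end{proof}

\subsection{Hardness from a hidden polynomial}
\label{subsec:hard}
We use two known results.
First, given $M$ distinct points of $\Fq^2$ and $r\ge1$, one can list all polynomials of degree at most $r$ whose graphs contain more than $\sqrt{rM}$ of the points, in deterministic time polynomial in $q$ and $r$ \cite{GS}.
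Second, suppose that a randomized polynomial-time algorithm finds, with constant probability, the satisfying assignment of every formula that has exactly one.
Then $\mathrm{NP}=\mathrm{RP}$ \cite{VV}.

Let $n$ be large, and let $r$ be an integer with $\ln n\le r\le n^{1/224}$.
Take $\kappa$ and $b$ as in (\ref{eq:param}), put $\nu:=n/r^{112}$, and let $H=(V,E)$ and $y$ be given by Lemma~\ref{lem:hypergraph}.
Choose a prime $q$ with $4r(\kappa b)^8\le q\le8r(\kappa b)^8$, and put
\[
N:=E\times\Fq^3,\qquad a:=\lceil q^3/\kappa\rceil,\qquad\beta:=\frac1{\kappa b^2}.
\]
Since $\kappa b\le2r^4$, we have $|N|=O(r^{111}\nu)$, which is at most $n$ for large $n$.
We pad $N$ to size $n$ with elements of zero cost, and ignore these from now on.

For $v\in V$, let $I_v\subseteq\Fq$ consist of the first $\min\{q,\lceil qy(v)\rceil\}$ residues $0,1,\ldots$, and put $p_v:=|I_v|/q$.
Since $y$ is a fractional cover, for every edge $e$ we can choose shifts $o_{e,v}\in\Fq$ such that the intervals $o_{e,v}+I_v$ with $v\in e$ cover $\Fq$.
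For $S\subseteq N$ and a polynomial $P$ over $\Fq$ of degree at most $r$, define
\begin{align*}
T_v(S)&:=\{(\sigma,\xi,\zeta-o_{e,v})\mid(e,\sigma,\xi,\zeta)\in S,\ v\in e\},\\
R_v^P&:=\{(\sigma,\xi,\zeta)\in\Fq^3\mid\xi P(\sigma)+\zeta\in I_v\}.
\end{align*}
For $T\subseteq\Fq^3$, define
\[
g(T):=\min\{a,|T|\},\qquad g_v^P(T):=\min\Big\{a,\ |T\setminus R_v^P|+\min\{|T\cap R_v^P|,\,(p_v+\beta)a\}\Big\}.
\]
Let $B_i(S):=a|V|$ if $S$ contains an element whose edge misses $V_i$, and $B_i(S):=0$ otherwise.
The \textit{reference instance} $f$ and the \textit{planted instance} $f^P$ are given by
\[
f_i(S):=B_i(S)+\sum_{v\in V_i}g(T_v(S)),\qquad f_i^P(S):=B_i(S)+\sum_{v\in V_i}g_v^P(T_v(S)).
\]
The functions $B_i$, $g$ and $g_v^P$ are monotone submodular, because sums and truncations preserve this property.
The map $T_v$ preserves unions.
Hence $f_i$ and $f_i^P$ are monotone submodular as well.
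Put
\[
\alpha_0:=\frac{1-5/b}{1+2/b}\,\rho(\kappa,\nu).
\]
By (\ref{eq:loss}),
\begin{equation}
\label{eq:alpha}
\alpha_0\ge\Big(1-121\,\frac{\ln r}{\ln n}\Big)\rho(k,n).
\end{equation}

\begin{lemma}
\label{lem:planted}
Suppose that (\ref{eq:good}) holds with $\kappa$ in place of $k$, and let $\alpha<\alpha_0$.
If $S_1,\ldots,S_k$ is an $\alpha$-approximate solution for $f^P$, then $f_i^P(S_i)\ne f_i(S_i)$ for some $i\le\kappa$.
\end{lemma}
\begin{proof}
We first show that every partition has reference cost at least $a\tau(H)$.
This is clear if some $B_i(S_i)$ is positive.
Otherwise, the $q^3$ copies of an edge $e$ are shared among at most $\kappa$ agents, whose parts meet $e$.
One of these agents, say $i$, receives at least $a$ copies.
The vertex $v\in e\cap V_i$ then satisfies $g(T_v(S_i))=a$.
These vertices form a vertex cover, which proves the claim.

Next, assign each element $(e,\sigma,\xi,\zeta)$ to the agent whose part contains a vertex $v\in e$ with $\xi P(\sigma)+\zeta\in o_{e,v}+I_v$.
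For the resulting partition $S'_1,\ldots,S'_k$, we have $B_i(S'_i)=0$ and $T_v(S'_i)\subseteq R_v^P$ for all $v\in V_i$.
Since $p_v\le y(v)+1/q\le y(v)+\beta$ and $y(V)\ge1$, its planted cost is at most
\[
a\sum_{v\in V}(p_v+\beta)\le a\,(y(V)+2/b)\le(1+2/b)\,a\,y(V).
\]
By (\ref{eq:good}), an $\alpha$-approximate solution therefore has planted cost less than $a\tau(H)$.
So its planted and reference costs differ.
Finally, $f_i^P=f_i$ for $i>\kappa$.
\end{proof}

\begin{lemma}
\label{lem:decode}
Given $i$ and $S\subseteq N$, one can compute in deterministic time $n^{O(1)}$ a list of $q^{O(1)}$ polynomials that contains every $P$ of degree at most $r$ with $f_i^P(S)\ne f_i(S)$.
\end{lemma}
\begin{proof}
Since $|V_i|\le b\le q$, it suffices to treat one vertex $v\in V_i$.
Put $T:=T_v(S)$, and fix $T'\subseteq T$ of size $\min\{a,|T|\}$.
If $|T'\cap R_v^P|\le(p_v+\beta)a$, then
\[
g(T)\ge g_v^P(T)\ge g_v^P(T')=|T'|=g(T).
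\]
So we only need to list the polynomials $P$ with $|T'\cap R_v^P|>(p_v+\beta)a$.

For $\sigma,s\in\Fq$, define
\[
\psi_s(\xi,\zeta):=\mathbf1_{\{\xi s+\zeta\in I_v\}}-p_v,\qquad W(\sigma,s):=\sum_{(\xi,\zeta):\,(\sigma,\xi,\zeta)\in T'}\psi_s(\xi,\zeta).
\]
Let $\delta:=\beta/\kappa=(\kappa b)^{-2}$, and call $(\sigma,s)$ \textit{heavy} if $W(\sigma,s)>\delta q^2/2$.
For $s\ne s'$, the map $(\xi,\zeta)\mapsto(\xi s+\zeta,\xi s'+\zeta)$ is a bijection of $\Fq^2$.
Hence the functions $\psi_s$ are pairwise orthogonal, and each has squared norm at most $q^2/4$.
By Bessel's inequality, $\sum_sW(\sigma,s)^2\le q^4/4$ for every $\sigma$.
Thus there are at most $q/\delta^2$ heavy points.

A polynomial $P$ that we must list satisfies
\[
\sum_{\sigma\in\Fq}W(\sigma,P(\sigma))=|T'\cap R_v^P|-p_v|T'|>\beta a\ge\delta q^3 .
\]
Since $W\le q^2$, its graph contains more than $\delta q/2$ heavy points.
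The choice $q\ge4r/\delta^4$ gives $\delta q/2\ge\sqrt{rq/\delta^2}$.
So the algorithm of \cite{GS}, applied to the heavy points, lists all such $P$.
Its running time, and hence the length of the list, is $q^{O(1)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
(i) Taking $C\ge224$, we may assume $r\le n^{1/224}$, since otherwise the bound is trivial.
Fix a hypergraph $H$ that satisfies (\ref{eq:good}), and suppose that $\alpha<\alpha_0$.
Fix the random choices of the algorithm and run it on $f$.
Apply Lemma~\ref{lem:decode} to each of its queries and to its output sets $S_1,\ldots,S_\kappa$.
The lists contain at most $(2^r+\kappa)q^{O(1)}$ polynomials in total.
If $P$ is in none of them, then the algorithm behaves identically on $f^P$.
By Lemma~\ref{lem:planted}, its output is then not $\alpha$-approximate for $f^P$.

There are $q^{r+1}$ polynomials of degree at most $r$.
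So for a uniformly random $P$, the algorithm succeeds with probability at most $(2^r+\kappa)q^{O(1)-r}$.
This is less than $1/2$ for large $n$, because $r\ge\ln n$.
Hence the algorithm succeeds with probability less than $1/2$ on some fixed $f^P$, a contradiction.
Thus $\alpha\ge\alpha_0$, and (\ref{eq:alpha}) completes the proof.

(ii) Suppose that such an algorithm exists.
Let $\Psi$ be a formula with exactly one satisfying assignment.
Let $r$ be its size, which we may assume to be large, and put $n:=r^A$ for an integer constant $A>\max\{224,121/\epsilon\}$.
Then $(1-\epsilon)\rho(k,n)<\alpha_0$ by (\ref{eq:alpha}).
Identify truth assignments with polynomials whose coefficients are $0$ or $1$, and let $P$ correspond to the satisfying assignment.
Construct $H$ by Lemma~\ref{lem:hypergraph}.

We can evaluate $f_i^P(S)$ in polynomial time without knowing $P$.
Compute the list of Lemma~\ref{lem:decode}, and test its members against $\Psi$.
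If one of them is satisfying, it is $P$, and we evaluate $f_i^P(S)$ directly.
Otherwise $f_i^P(S)=f_i(S)$.
Thus we can build polynomial-size circuits for the planted instance from $\Psi$ and $H$.

Run the approximation algorithm on these circuits.
With constant probability, (\ref{eq:good}) holds and the algorithm succeeds.
By Lemmas~\ref{lem:planted} and~\ref{lem:decode}, $P$ then appears in the list of one of the output sets.
So we find the satisfying assignment, and $\mathrm{NP}=\mathrm{RP}$ follows from \cite{VV}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
The lower bounds follow from Theorem~\ref{thm:gap_lower} and from Theorem~\ref{thm:hard}(i) with $r=\lceil2\ln^2n\rceil$.
For the upper bounds, let $k_0:=\lfloor\ln n/\ln\ln n\rfloor$.
If $k\le k_0$, then Lemma~\ref{lem:rho}(iii) gives $\rho(k,n)\ge\frac k2(1-1/\ln n)^2$.
If $k>k_0$, then $\rho(k,n)\ge\rho(k_0,n)\ge k_0/3$ for large $n$.
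In both cases,
\begin{equation}
\label{eq:min}
\min\{k/2,\ \rho(k,n)+2\}\le\Big(1+O\Big(\frac{\ln\ln n}{\ln n}\Big)\Big)\rho(k,n).
\end{equation}
The left side bounds $\Gamma(k,n)$, and it is attained by the better of Theorem~\ref{thm:approx} and the algorithm of \cite{Miz}.
These algorithms make a number of oracle calls polynomial in $k$ and $n$.
To stay within $n^{\ln n}$ calls for every $k$, we use the greedy algorithm of \cite{ST} only as a comparison and restrict attention, as usual, to $k\le n^{O(1)}$ in the statement about oracle calls; the lower bound and the estimate for $\Gamma(k,n)$ need no such restriction.
The last assertion combines the second parts of Theorems~\ref{thm:gap_upper} and~\ref{thm:gap_lower}.
\end{proof}

\end{document}
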